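# Exponential narrowing of the spin resonance in a geared array of stirred polariton condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that the spin coherence time $T_2$ of stirred polariton condensates can grow exponentially with their number at undiminished contrast. For one condensate, steady stirring cannot raise $T_2$ above twice the free dephasing time, and no waveform gives an unlimited gain at fixed contrast. Synchronizing $N$ condensates into a rigid unit gains a factor $N$. We construct an array of $N=8n+2$ condensates, joined only by static in-phase and anti-phase links, that acts as a gear train for the spin. Within the Kuramoto description we prove that its resonant curve approaches the single-condensate curve compressed by the factor $9\cdot2^n-8$. The array also remembers an arbitrary spin direction for at least about $4^n$ free dephasing times. The required couplings grow only polynomially with $n$.

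---

The width of a magnetic resonance decides how close in frequency two spins can lie and still be addressed separately. Exciton-polariton condensates have an all-optical version of this resonance. An elliptically polarized pump makes the pseudospin precess, and a trap rotating at a matching frequency $f$ locks the precession [1]. Gnusov *et al.* [2] showed that weaker stirring sharpens the resonance. They raised the coherence time $T_2=(\pi\,\mathrm{FWHM}_f)^{-1}$ from 320 ps to 2 ns and explained the trend with an Adler equation. Baryshev *et al.* [3] have since transferred the locking from a stirred condensate to its neighbor.

Coupling is the usual route to higher coherence. When $N$ noisy oscillators lock through reciprocal dissipative links, their phase diffusion drops by a factor $N$, whatever the network [4,5]. Steeper powers of $N$ have been reported for other oscillator ensembles [6]. Exponential gains are known for atomic clock schemes that measure several ensembles and count phase wraps [7], and for modular neural codes [8].

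In this Letter, we obtain an exponential gain in a passive array of condensates, with no measurement or feedback. We first find the limits of a single condensate, and then exceed them with a chain in which each spin turns twice as fast as the previous one. Chains of this kind appear in clockwork models of particle physics [9], which postulate a phase-doubling interaction. Linear links between condensates do not contain that interaction. We generate it with auxiliary condensates, in the spirit of Kempe's linkages [10] and of perturbative gadgets [11]. Our contribution is this construction and an error bound for its driven, noisy steady state that holds for every chain length.

We begin with one condensate. In the frame of the trap, the mutual phase $\varphi$ of the two circular polarizations obeys [2]

$$\dot\varphi=\delta-\tilde\sigma\sin\varphi+\sqrt{2D}\,\xi(t). \tag{1}$$

Here $\delta=\omega_L-4\pi f$ is the detuning from the Larmor frequency, $\tilde\sigma$ is the stirring strength, $\xi$ is unit white noise, and $1/D$ is the free dephasing time. The measured cross-correlation is

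$$g^{(2)}_{H,V}(\tau)=1-\tfrac12\,\mathrm{Re}\big[e^{4\pi if\tau}S(\tau)\big],\qquad S(\tau)=\big\langle e^{i[\varphi(t+\tau)-\varphi(t)]}\big\rangle . \tag{2}$$

Its range at long delay is the resonant curve $R(\delta)=|\langle e^{i\varphi}\rangle|^2$. We call the peak value $R_{\max}$ the contrast. In these variables $T_2=4/\mathrm{FWHM}_\delta$.

Equation (1) has a classical solution [12]. With $p=\tilde\sigma/D$ and $\Delta=\delta/D$, it gives

$$R_1(\Delta)=\left|I_{1-i\Delta}(p)/I_{-i\Delta}(p)\right|^2, \tag{3}$$

where $I_\nu$ is a modified Bessel function. We show in Sec. S2 of the Supplementary Materials that this curve decreases strictly with $|\Delta|$ and that $T_2<2/D$ for every $p>0$. The bound is approached only as the contrast vanishes. For $1/D=5$ ns [2], weakening the stirring can therefore never give more than 10 ns.

Shaping the drive is a known way to improve locking [13], but it cannot remove this limit at fixed contrast. For any modulation of the amplitude and phase of the stirring, we prove in Sec. S3 that

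$$T_2<\frac{9.2}{D\sqrt{R_{\max}}}. \tag{4}$$

We also prove that the dependence of the mean spin on its initial direction decays at least as fast as $e^{-Dt}$. The long-lived oscillations of a locked condensate thus reproduce the phase of the lasers and retain no memory of the initial spin.

We now turn to identical condensates joined by spin-conserving links. Let $\theta_{js}$ be the phase of polarization $s=\pm1$ at site $j$, and let $\varphi_j=\theta_{j+}-\theta_{j-}$. The Kuramoto description (Sec. S1) reads

$$\dot\theta_{js}=\frac{s\delta}{2}-\frac D2\frac{\partial U}{\partial\theta_{js}}+\sqrt D\,\xi_{js},\qquad
U=-\sum_s\sum_{j<k}J_{jk}\cos(\theta_{js}-\theta_{ks})-\sum_j\frac{\tilde\sigma_j}{D}\cos\varphi_j , \tag{5}$$

with independent noises. For one site this is Eq. (1). The couplings $J_{jk}$ are real and symmetric. Both signs have been demonstrated for trapped condensates [15].

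Suppose that the links leave the spins one soft motion, in which site $j$ turns by $g_jX$, and that a site with $g_j=1$ is stirred with strength $\tilde\sigma$. The link torques cancel in $\sum_jg_j\dot\varphi_j$, so perfectly rigid constraints give

$$M\dot X=G\delta-\tilde\sigma\sin X+\sqrt{2DM}\,\xi(t),\qquad G=\sum_jg_j,\quad M=\sum_jg_j^2 . \tag{6}$$

This is Eq. (1) slowed down $M$ times, with $\delta$ replaced by $G\delta$. An in-phase array has $G=M=N$, which is the usual law. The task is to make the $g_j$ exponentially large using only the couplings in Eq. (5), and to justify Eq. (6) when the constraints are not rigid.

Our building block is a pair of auxiliary condensates, which we call idlers. We label each site by its phasor $e^{i\theta}$ in a given polarization. The pair $(x,v;K)$ consists of two sites $y_\pm$ with energy

$$-\frac{K}{\epsilon^2}\sum_\pm\mathrm{Re}\big[\bar y_\pm(x\pm\epsilon v)\big]. \tag{7}$$

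Here $x$ is a base site, $v$ is a real combination of other sites, and $\epsilon\ll1$. All links in Eq. (7) are real. When each idler aligns with its field, the odd orders in $\epsilon$ cancel. Up to a constant, the remaining energy is $-K(\mathrm{Im}\,\bar xv)^2+O(K\epsilon^2)$.

The array contains a hub $h$, wheels $z_0,\dots,z_n$, and partners $q_0,\dots,q_{n-1}$. Stage $k=0,\dots,n-1$ consists of $z_k$, $q_k$ and three pairs,

$$(z_k,\,q_k;\,B),\qquad (z_k,\,z_{k+1}-h;\,b/2),\qquad (q_k,\,z_{k+1}+h;\,b/2), \tag{8}$$

with $B\gg b\gg1$. The first pair holds $q_k$ at $\pm iz_k$. For either sign, the other two contribute

$$-\frac b2\Big\{\big[\mathrm{Im}\,\bar z_k(z_{k+1}-h)\big]^2+\big[\mathrm{Re}\,\bar z_k(z_{k+1}+h)\big]^2\Big\}=-b-b\cos\psi_k , \tag{9}$$

where $\psi_k=\theta_{k+1}+\theta_h-2\theta_k$. Relative to the hub, each wheel therefore turns twice as fast as the previous one.

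Only two sites are stirred, both steadily and at the same frequency. The hub is stirred strongly, with $\tilde\sigma_h=bD$. The slowest wheel is stirred with $\tilde\sigma_0=pD$, and its spin phase $\varphi_0$ is the observed quantity. The eight sites of stage $k$ have $g_j=2^k$, the last wheel has $g_j=2^n$, and the hub has $g_j=0$. Hence

$$N=8n+2,\qquad G=9\cdot2^n-8,\qquad M=(11\cdot4^n-8)/3 . \tag{10}$$

At finite couplings the gears can slip. The residual energy also corrugates the soft direction on a scale as fine as $2^{-n}$. Our main result controls both effects. For $n\ge1$ and $b\ge1$, define

$$L=2n+\ln b,\qquad \mathcal E=n^{3/2}\Big(\sqrt{L/b}+b\sqrt{L/B}+B\epsilon^2\Big). \tag{11}$$

*For every $p\ge0$ and $\Delta_0>0$ there is a constant $C$, independent of $n,b,B,\epsilon$, such that the unique steady state of Eq. (5) on this array satisfies*

$$\big|R(\delta)-R_1(G\delta/D)\big|\le C\mathcal E\qquad\text{for }|\delta|\le\Delta_0D/G . \tag{12}$$

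*For $p=0$ and $\delta=0$ it also satisfies, at all delays $\tau\ge0$,*

$$S(\tau)\ge e^{-D\tau/M}-C\mathcal E . \tag{13}$$

The proof is given in Secs. S4–S7. The choice $b=\lambda n^4$, $B=\lambda^3n^{12}$, $\epsilon=\lambda^{-2}n^{-7}$ with $\lambda\ge2$ gives $\mathcal E=O(\sqrt{\ln\lambda/\lambda})$ uniformly in $n$. Any fixed accuracy thus needs couplings that are polynomial in $n$, while the gain is exponential.

Since $R_1$ is strictly monotonic in $|\Delta|$, Eq. (12) determines the half-height points of the central peak for $p>0$. As $\mathcal E\to0$, the contrast tends to that of one condensate with the same stirring strength, and

$$T_2/T_2^{\rm single}\to G=9\cdot2^{(N-2)/8}-8 . \tag{14}$$

Equation (13) shows that the relaxation of the spin itself slows down as well. For $p=0$ the steady distribution of $\varphi_0$ is nearly uniform (Sec. S6). The persistent correlation is therefore a memory of an arbitrary spin direction. The limiting gains are listed below.

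| Stages $n$ | Sites $N$ (gain of an in-phase array) | Gain in $T_2$, $G$ | Gain in memory time, $M$ |
|---|---|---|---|
| 2 | 18 | 28 | 56 |
| 3 | 26 | 64 | 232 |
| 5 | 42 | 280 | 3752 |
| 7 | 58 | 1144 | 60072 |

With stiff gears, five stages would turn a single-condensate value of 2 ns into $0.56\ \mu$s at the same contrast.

These results concern the phase model (5), and we report no experiment or simulation. Our sufficient conditions on the couplings are crude and do not certify a device made from present samples. The hub needs long-range links, such as those proposed in Ref. [16]. Equation (12) covers any prescribed number of linewidths around the resonance, but not the far wings. Finally, the narrow line develops only at delays of order $M/D$, so the stirring lasers must remain mutually coherent for that long.

In summary, the spin resonance of one stirred condensate is limited by its own dephasing, whatever the drive. An array with ordinary pairwise links can gear this dephasing down exponentially and keep the full contrast. The construction uses only the form of Eq. (5), so it also applies to other networks of phase oscillators with signed reciprocal couplings.

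---

# Supplementary Materials

## S1. The phase equations for an array of stirred condensates

We extend the coupled-mode equations of Refs. [2,3] to $N$ sites. With $\Omega=2\pi f$ and symmetric links $c_{jk}$, they read

$$\dot A_{js}=\Big(-\gamma+\frac{(1+i\alpha)P_s}{1+|A_{js}|^2}+i\mu|A_{js}|^2\Big)A_{js}+\sum_kc_{jk}A_{ks}+(1+i\alpha)\kappa_je^{2is\Omega t}A_{j,-s}.$$

As in Ref. [3], nonlinear interactions between opposite polarizations are neglected. We take $P_+\approx P_-=P$ and assume that all couplings are weak compared with the amplitude relaxation rate.

Let $Z_{js}$ be the sum of the coupling terms divided by $A_{js}$. Adiabatic elimination of the amplitude shifts the gain by $-\mathrm{Re}\,Z_{js}$ and the density by $(P/\gamma^2)\,\mathrm{Re}\,Z_{js}$. The phase velocity is therefore

$$\omega_s+\mathrm{Im}\big[(1+i\beta)Z_{js}\big],\qquad\beta=\mu P/\gamma^2-\alpha .$$

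We choose the phases of the links so that $(1+i\beta)c_{jk}=DJ_{jk}/2$ is real. The stirring term gives $\tilde\sigma_j=2\kappa_j(1-\alpha\beta)$. It also shifts both polarizations equally, by an amount proportional to $\mu\cos\varphi_j$. We omit this shift, which vanishes for $\mu=0$ and does not enter Eq. (1).

Passing to the rotating frame and adding independent white frequency noise gives Eq. (5). Everything below is derived from Eqs. (1) and (5).

## S2. The resonant curve of one condensate under steady stirring

The steady moments $m_k=\langle e^{ik\varphi}\rangle$ of Eq. (1) satisfy $2(k-i\Delta)m_k=p(m_{k-1}-m_{k+1})$ for $k\ge1$. The bounded solution is $m_k=I_{k-i\Delta}(p)/I_{-i\Delta}(p)$ [12]. The product formula for Bessel functions [17] gives

$$|m_k|^2=\frac{\int_0^{\pi/2}I_{2k}(2p\cos t)\cosh(2\Delta t)\,dt}{\int_0^{\pi/2}I_0(2p\cos t)\cosh(2\Delta t)\,dt}. \tag{S1}$$

The ratio $I_{2k}(x)/I_0(x)$ increases with $x>0$, because the ratios of the Taylor coefficients increase. Equation (S1) is thus the mean of a decreasing function of $t$, with weight $I_0(2p\cos t)\cosh(2\Delta t)$.

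The derivative of this mean in $\Delta$ is the covariance of that function with $2t\tanh(2\Delta t)$, which is negative for $\Delta>0$. Hence $|m_k|$ decreases strictly with $|\Delta|$.

The recurrence at $k=1$ gives

$$(1+\Delta^2)R_1=\tfrac14p^2|1-m_2|^2 .$$

In particular, $R_1\to0$ at large $|\Delta|$. For $\Delta\ne0$ we have $|1-m_2(\Delta)|\ge1-|m_2(\Delta)|>1-m_2(0)$, so $R_1(\Delta)>R_1(0)/(1+\Delta^2)$. It follows that $\mathrm{FWHM}_\delta>2D$ and $T_2<2/D$. As $p\to0$, the curve becomes the Lorentzian $p^2/[4(1+\Delta^2)]$, which saturates the bound.

## S3. The coherence of one condensate under an arbitrary waveform

We replace $-\tilde\sigma\sin\varphi$ in Eq. (1) by $\mathrm{Im}[u(t)e^{-i\varphi}]$, where $u$ is any bounded, piecewise continuous complex envelope. Without noise this drive generates Möbius maps of the circle [14]. We use the fact that such maps preserve the Dirichlet norm.

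Fix $t$. Let $F(\varphi,\tau)=\sum_kF_ke^{ik\varphi}$ be the mean of $e^{i\varphi(t)}$ given $\varphi(t-\tau)=\varphi$. The backward equation is

$$\partial_\tau F_k=(i\delta k-Dk^2)F_k+\tfrac12u(k+1)F_{k+1}-\tfrac12\bar u(k-1)F_{k-1}.$$

Initially only $F_1=1$ is nonzero, and the modes with $k<0$ remain zero. The terms containing $u$ cancel in pairs in the sum

$$\partial_\tau\sum_{k\ge1}k|F_k|^2=-2D\sum_{k\ge1}k^3|F_k|^2 . \tag{S2}$$

Thus $\sum k|F_k|^2\le e^{-2D\tau}$.

Let $r(\tau)\le1$ be the radius of the smallest disk containing the values of $F(\cdot,\tau)$. It does not increase with $\tau$, because later values of $F$ are averages of earlier ones. By Cauchy–Schwarz, $r^2\le(\sum k^{-3})\sum k^3|F_k|^2$. Integrating Eq. (S2) from $\tau-1/(2D)$ to $\tau$ gives

$$r(\tau)^2\le c_0e^{-2D\tau},\qquad c_0=e\sum_{k\ge1}k^{-3}<3.27 . \tag{S3}$$

For $\tau<1/(2D)$ this follows from $r\le1$. Equation (S3) is the stated bound on the memory. Its rate is attained at $u=0$.

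Now let $m(t)=\langle e^{i\varphi(t)}\rangle$, and let $v(\tau)$ be the variance of $F(\varphi(t-\tau),\tau)$. Duhamel's formula and Itô's formula give, respectively,

$$\partial_\delta m=\int\langle\partial_\varphi F\rangle\,d\tau,\qquad -v'=2D\langle|\partial_\varphi F|^2\rangle .$$

We also have $v\le\min(1,c_0e^{-2D\tau})$. Cauchy–Schwarz with weight $e^{D\tau}$, followed by integration by parts, yields

$$|\partial_\delta m|^2\le\frac1{2D^2}\Big[v(0)+D\int_0^\infty ve^{D\tau}d\tau\Big]\le\frac{\sqrt{c_0}}{D^2}.$$

This holds for any starting time, and hence for a process started in the remote past.

For a modulated drive, $R$ is the time average of $|m|^2$, or the weight of one spectral line of $m$. In either case $\sqrt R$ is a seminorm of $m$, so its slope in $\delta$ is at most $c_0^{1/4}/D$. Therefore $\mathrm{FWHM}_\delta\ge(2-\sqrt2)\,c_0^{-1/4}D\sqrt{R_{\max}}$, which gives Eq. (4).

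## S4. The energy of the gear train

From here on, $C$ and the constants in $O(\cdot)$ depend only on $p$ and $\Delta_0$. Equations (12) and (13) are trivial unless $\mathcal E$ is below a small constant, so we assume that it is. Then $L\le b$, $b^2L\le B$, and $\epsilon\le B^{-1/2}\le1/4$.

An idler $y$ feels the field $\Phi=x\pm\epsilon v$, with $|v|\le2$ and therefore $|\Phi|\ge1/2$. We define

$$\zeta=\arg y-\arg\Phi,\qquad \chi_k=\arg q_k-\arg z_k .$$

The hub and wheel phases, together with all $\chi$ and $\zeta$, are coordinates on the torus. The change of variables is triangular and has unit Jacobian.

We introduce the constraint energies

$$E_\zeta=\frac K{\epsilon^2}(1-\cos\zeta),\quad E_\chi=B\cos^2\chi_k,\quad E_\psi=b(1-\cos\psi_k),\quad E_h=b(1-\cos\varphi_h).$$

The first three are defined for each polarization. The *tube* $\mathcal T$ is the set on which every constraint energy is at most $cL$. The numerical constant $c\ge2$ is fixed in Sec. S5.

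For small complex $u$ we have $|1+u|+|1-u|=2+(\mathrm{Im}\,u)^2+O(|u|^4)$. The pair energy (7) therefore equals

$$\text{const}+\sum_\pm|\Phi_\pm|E_{\zeta_\pm}-K(\mathrm{Im}\,\bar xv)^2+O(K\epsilon^2),\qquad|\Phi_\pm|=1+O(\epsilon). \tag{S4}$$

For the third pair of a stage, $(\mathrm{Im}\,\bar q_kv)^2=(\mathrm{Re}\,\bar z_kv)^2+O(|\cos\chi_k|)$. Combining this with Eq. (9), we can write

$$U=U_0+U_1,\qquad U_0=\text{const}+\sum E-p\cos\varphi_0 ,$$

where the sum runs over all constraint energies.

Whenever all $E_\zeta$ and $E_\chi$ are at most $cL$, each stage contributes $O(\epsilon L+B\epsilon^2+b\sqrt{L/B})$ to $U_1$. Since $\epsilon L\le b\sqrt{L/B}$, we obtain

$$|U_1|\le C\eta,\qquad\eta=n\big(b\sqrt{L/B}+B\epsilon^2\big)\le\mathcal E/\sqrt n . \tag{S5}$$

The gradient of $U_1$ along the soft direction can be exponentially large. The proof uses only the bound (S5) on its size.

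## S5. The probability of leaving the tube

Equation (5) is a nondegenerate diffusion on a torus, so it has a unique smooth positive steady density $\rho$. Write $\rho=w\rho_0$, where $\rho_0\propto e^{-U}$ is normalized. Brackets denote averages over $\rho$.

Let $\mathbf a$ be the constant vector with entries $s\delta/D$, and put $\mathbf Q=\nabla\ln w-\mathbf a$. Stationarity means that

$$\langle\mathbf Q\cdot\nabla F\rangle=0\quad\text{for every smooth }F. \tag{S6}$$

Taking $F=\ln w$ gives

$$\langle|\nabla\ln w|^2\rangle+\langle|\mathbf Q|^2\rangle=|\mathbf a|^2=\frac{2N\Delta^2}{G^2}\le Cn\,4^{-n}, \tag{S7}$$

where now $\Delta=G\delta/D$ and $|\Delta|\le\Delta_0$.

We next need a one-dimensional estimate. Consider a segment $-\pi<y<\pi$ on which $U=\Lambda(1-\cos y)+\text{const}+O(1)$, with $\Lambda\ge1$. Let $\nu\propto e^{-U}dy$ be normalized, and let $\mathcal S=\{\Lambda(1-\cos y)>L\}$. We claim that

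$$\int_{\mathcal S}w\,d\nu\le Ce^{-L}\int w\,d\nu+\frac C\Lambda\int\frac{(\partial_yw)^2}{w}\,d\nu . \tag{S8}$$

The $O(1)$ term only changes $C$, so it suffices to treat the weight $\varpi=e^{\Lambda\cos y}$. For $0\le y\le t\le\pi$,

$$\cos y-\cos t\ge2\sin^2\frac{t-y}2\ge\frac{2(t-y)^2}{\pi^2}.$$

Hence $\int_y^\pi\varpi\le C\varpi(y)/\sqrt\Lambda$ and $\int_0^y\varpi^{-1}\le C/[\varpi(y)\sqrt\Lambda]$. The first bound gives $\nu(\mathcal S)\le Ce^{-L}$, because $\int_0^\pi\varpi\ge e^\Lambda/(C\sqrt\Lambda)$.

Muckenhoupt's inequality [18] states that

$$\int_0^\pi[F-F(0)]^2\varpi\le4\sup_y\Big(\int_y^\pi\varpi\int_0^y\varpi^{-1}\Big)\int_0^\pi F'^2\varpi .$$

Applied on both halves of the segment, it gives $\mathrm{Var}_\nu F\le(C/\Lambda)\int F'^2d\nu$. Equation (S8) follows by taking $F=\sqrt w$ in

$$\int_{\mathcal S}F^2d\nu\le2\nu(\mathcal S)\int F^2d\nu+2\,\mathrm{Var}_\nu F .$$

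We apply Eq. (S8) along parallel segments in the coordinates of Sec. S4 and average over the segments. Suppose that the speed $|d\theta/dy|$ is at most $\ell$. By Eq. (S7), the resulting probability is at most $C(e^{-L}+\ell^2|\mathbf a|^2/\Lambda)$. There are four cases.

1. **Idlers.** Rotate one idler. Then $\ell=1$ and $\Lambda=K|\Phi|/\epsilon^2\ge b$. The event $E_\zeta>cL$ lies in $\mathcal S$.

2. **Partners.** Restrict to the set where all $E_\zeta\le cL$, and vary one $\chi_k$ at fixed $\zeta$. Then $\ell\le C$. By Eq. (S4),
$$U=\text{const}-\mathrm{Re}\big[Ye^{i(2\chi_k-\pi)}\big]+O(1),\qquad|Y-B/2|\le b .$$
Cut the circle into two segments with $y=2\chi_k-\pi+\arg Y$ and $\Lambda=|Y|$. Outside $\mathcal S$, both $|y|$ and $|\arg Y|$ are at most a numerical multiple of $\sqrt{L/B}$. Thus $E_\chi$ is at most a numerical multiple of $L$, which fixes $c$.

3. **Gears.** Restrict to the set where all $E_\zeta,E_\chi\le cL$. In one polarization, turn each wheel $i\le k$ at speed $-2^{i-k-1}$, keeping the hub and all $\chi,\zeta$ fixed. This changes $\psi_k$ at unit speed and leaves every other $\psi$ unchanged. The speeds form a geometric series, so $\ell\le C$. Cut the lines at $\psi_k=\pi$. Equation (S5) then allows us to use Eq. (S8) with $\Lambda=b$.

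4. **Hub.** Rotate all phases of one polarization together. Only the two stirring terms change. Here $\Lambda=b$ and $\ell^2=N$.

The first three cases involve $16n$ variables in total, and $e^{-L}\le4^{-n}/b$. Adding the probabilities gives

$$\rho(\mathcal T^c)\le Cn\big(e^{-L}+|\mathbf a|^2/b\big)\le\frac{Cn^2}{4^nb}. \tag{S9}$$

## S6. The resonant curve of the geared array

Let $\mathbf V$ be the vector field that turns wheel $k$ in polarization $s$ at speed $s2^k/2$, with the hub and all $\chi,\zeta$ fixed. It is constant in the coordinates of Sec. S4, so it preserves volume. It also preserves every constraint energy, and hence the tube. Moreover, $\mathbf V\cdot\nabla U_0=p\sin\varphi_0$.

Let $\mathbf V_0$ be the constant vector with entries $sg_j/2$. An idler follows its base site up to a relative correction $O(\epsilon)$. Therefore

$$|\mathbf V-\mathbf V_0|\le C\epsilon|\mathbf V_0|,\qquad|\mathbf V_0|^2=\frac M2,\qquad\mathbf a\cdot\mathbf V_0=\Delta,\qquad|\mathbf a||\mathbf V_0|\le C\sqrt n . \tag{S10}$$

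The natural slow variable is $M^{-1}\sum_jg_j\varphi_j$, but it is not single-valued. To repair this, we use the identity

$$\varphi_k=2^k\varphi_0-(2^k-1)\varphi_h+\sum_{i<k}2^{k-1-i}(\psi_{i+}-\psi_{i-}).$$

In the tube, a partner differs from its wheel by $(2\chi-\pi)/2$ plus a locally constant angle. An idler differs from its base site by an angle $\zeta'=\zeta+O(\epsilon)$. Up to locally constant terms, then,

$$M^{-1}\sum_jg_j\varphi_j=\varphi_0+\sum_mc_my_m ,$$

where the $y_m$ run over $\varphi_h$ and all $\psi$, $2\chi-\pi$ and $\zeta'$.

The coefficients obey $|c_m|\le1$ for $\varphi_h$, $|c_m|\le2^{-i-1}$ for $\psi_i$, and $|c_m|\le2^{k+1}/M$ for the other variables of stage $k$. Thus $\sum|c_m|\le C$.

Let $[y]$ be a fixed smooth $2\pi$-periodic function that equals $y$ for $|y|\le1$, and define

$$X=\varphi_0+\sum_mc_m[y_m].$$

This is a smooth angle on the whole torus, and $|\nabla X|\le C$. In the tube, all $|y_m|\le C\sqrt{L/b}<1$ modulo $2\pi$. Hence

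$$\nabla X=\frac{\mathbf V_0}{|\mathbf V_0|^2},\qquad|X-\varphi_0|\le C\sqrt{L/b}\qquad\text{on }\mathcal T . \tag{S11}$$

Take a smooth periodic function $F$ with $|F'|,|F''|\le C$. We derive two relations for it.

First, apply Eq. (S6) to $F(X)$ and split the average between the tube and its complement. Cauchy–Schwarz and Eqs. (S7), (S9) and (S11) give

$$\big|\langle1_{\mathcal T}F'(X)\,\mathbf V_0\cdot\mathbf Q\rangle\big|\le C|\mathbf V_0|^2|\mathbf a|\sqrt{\rho(\mathcal T^c)}\le\frac{Cn^{3/2}}{\sqrt b}. \tag{S12}$$

The factor $4^n$ in $|\mathbf V_0|^2$ is cancelled by one factor $2^{-n}$ from the detuning and another from the escape probability.

Second, the flow of $\mathbf V$ preserves both volume and the tube, so

$$\int_{\mathcal T}\mathbf V\cdot\nabla\big[F'(X)\,w\,e^{-U_0}\big]\,d\theta=0 .$$

Expanding the derivative gives the exact identity

$$\Big\langle1_{\mathcal T}e^{U_1}\Big[F''\,\mathbf V\cdot\nabla X+F'\big(\mathbf V\cdot\mathbf a-p\sin\varphi_0+\mathbf V\cdot\mathbf Q\big)\Big]\Big\rangle=0 . \tag{S13}$$

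We now simplify Eq. (S13) in four steps.

- Replacing $e^{U_1}$ by 1 and $\mathbf V$ by $\mathbf V_0$ costs $C\sqrt n(\eta+\epsilon)$, by Eqs. (S5), (S7) and (S10).
- The remaining term with $\mathbf Q$ is bounded by Eq. (S12).
- Replacing $\varphi_0$ by $X$ costs $C\sqrt{L/b}$.
- Removing $1_{\mathcal T}$ from the other terms costs $C\rho(\mathcal T^c)$.

Each error is at most $C\mathcal E$, so

$$\big|\big\langle F''(X)+(\Delta-p\sin X)F'(X)\big\rangle\big|\le C\mathcal E . \tag{S14}$$

The operator in Eq. (S14) is the generator of Eq. (1) divided by $D$. By the Fredholm alternative, the equation

$$F''+(\Delta-p\sin X)F'=e^{iX}-m_1(\Delta)$$

has a periodic solution, since its right side has zero mean in the steady state of Eq. (1). The solution is unique up to a constant and depends continuously on $\Delta$. Its first two derivatives are therefore bounded uniformly for $|\Delta|\le\Delta_0$.

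With this $F$, Eq. (S14) gives $|\langle e^{iX}\rangle-m_1|\le C\mathcal E$. By Eqs. (S9) and (S11), the same bound holds with $\varphi_0$ in place of $X$. Taking squared moduli proves Eq. (12).

The argument applies to any fixed smooth function in place of $e^{iX}$. In particular, for $p=0$ the distribution of $\varphi_0$ tends to the uniform one as $\mathcal E\to0$.

## S7. The memory time and the effect of imperfections

For $\delta=0$ the process is reversible and $\rho=\rho_0$. The autocorrelation of $e^{iX}$ is then an average of decaying exponentials with total weight one. Their mean decay rate is the Dirichlet form $(D/2)\langle|\nabla X|^2\rangle$.

Equation (S9) with $\mathbf a=0$ and Eq. (S11) give

$$\frac D2\langle|\nabla X|^2\rangle\le\frac DM+CD\rho(\mathcal T^c)\le\frac DM\Big(1+\frac{Cn}b\Big).$$

By Jensen's inequality, the autocorrelation is at least

$$\exp\Big[-\Big(1+\frac{Cn}b\Big)\frac{D\tau}M\Big]\ge e^{-D\tau/M}-\frac{Cn}b .$$

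The root-mean-square difference between $e^{iX}$ and $e^{i\varphi_0}$ is at most $C\mathcal E$. This proves Eq. (13).

The proof also tolerates errors in the couplings. Add to $U$ any smooth function of magnitude at most $W\le1$. It can be absorbed into $U_1$ and into the $O(1)$ term allowed in Eq. (S8). The right side of Eq. (12) then increases by at most $C\sqrt n\,W$. The couplings therefore need only polynomial precision.

Unequal condensate frequencies replace $\mathbf a$ by another constant vector. The same estimates hold with $\Delta=\mathbf a\cdot\mathbf V_0$, so the resonance is shifted. The error bound is multiplied by $(1+2^n|\mathbf a|/\sqrt n)^2$. Mismatches of order $D/G$ are thus covered by polynomial couplings, while larger mismatches need stiffer links in our proof.
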